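\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{On Fano type fibres in families of threefolds}
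\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the Fano type property passes from special fibres of a family of threefolds to the generic fibre. We show that one Fano type fibre suffices, provided that it lies over a suitable open set and outside the Noether--Lefschetz locus of an auxiliary family of surfaces. It follows that over any algebraically closed field of characteristic zero, including $\overline{\QQ}$, a family of threefolds whose closed fibres are of Fano type has generic fibre of Fano type. A family of blowups of $\PP^3$ shows that the Noether--Lefschetz condition is needed.
\end{abstract}

\maketitle

\section{Introduction}

A normal projective variety $X$ is of \emph{Fano type} if there is a boundary $\Gamma$ such that $(X,\Gamma)$ is klt and $-(K_X+\Gamma)$ is ample. Such varieties have finitely generated Cox rings \cite{BCHM}. The denominators of $\Gamma$ are not bounded, however, and this makes the property hard to follow in a family.

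Boundedness arguments typically produce a family $X\to T$ whose fibres are known to be of Fano type only over a Zariski dense set of points. Choi, Li and Zhou ask whether the generic fibre is then of Fano type \cite[Question 1.1]{CLZ}. They prove this when the given fibres are weak Fano, have bounded klt complements, or are very general. Kim \cite{Kim} proves it for surfaces, and in any dimension when the given fibres have the same anticanonical volume.

For Mori dream spaces the corresponding statement is false, because finite generation can depend on whether a line bundle on a curve is torsion. Duarte Guerreiro and Zikas \cite{DZ} exhibit this dependence for blowups of $\PP^3$. Lee and Nagaoka \cite{LN} construct a family of surfaces with a dense set of Mori dream fibres whose geometric generic fibre is not Mori dream. Over $\overline{\mathbb F}_p$ \emph{all} of its closed fibres are Mori dream.

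Over a countable field there may be no very general closed point. To our knowledge, for families over $\overline\QQ$ of relative dimension at least three, the question of Choi, Li and Zhou was open even when every closed fibre is of Fano type. We settle this case for threefolds, with no hypothesis on singularities, volumes or complements.

\begin{introtheorem}[Theorem \ref{thm:arith}]\label{main:1}
Let $X\to T$ be a family of projective threefolds over a field $k$ of characteristic zero. The geometric generic fibre is of Fano type in each of the following cases:
\begin{enumerate}
\item $k$ is algebraically closed and every closed fibre is of Fano type;
\item $k$ is finitely generated, and the points of $T(k)$ whose geometric fibre is of Fano type do not form a thin set.
\end{enumerate}
\end{introtheorem}

This comes from a description of where the property can jump. By Birkar's theorem on complements, a family with a dense set of Fano type fibres carries a log Calabi--Yau boundary. After an \'etale base change and a crepant modification it becomes a \emph{good family} (Definition \ref{def:good}). We attach to it a family of normal crossing surfaces $\Sigma$, a cyclic cover of an open part of the reduced boundary.

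\begin{introtheorem}[Theorem \ref{thm:NL}]\label{main:2}
Let $X\to T$ be a family of complex projective threefolds which has a good model over $T$. If $X_t$ is of Fano type for one point $t$ outside the Noether--Lefschetz locus of $\Sigma$, then the geometric generic fibre is of Fano type.
\end{introtheorem}

Example \ref{ex:quartic} shows that the hypothesis on $t$ cannot be dropped. These results do not answer \cite[Question 1.1]{CLZ} in full. A Noether--Lefschetz locus can be Zariski dense, and we do not treat dense sets contained in it, nor fibres of dimension four or more.

To prove Theorem \ref{main:2} we deform the moving part $D$ of a pluri-anticanonical divisor. We first deform the curve cut by $D$ on the reduced boundary, one component at a time. The only obstructions are relations among the points where these components meet the double curves, and such relations are line bundles on $\Sigma$. Blowing up the deformed curve separates $D$ from the reduced boundary. Then $D$ becomes nef after a sequence of flops, all of which deform.

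Several ingredients are classical. The obstruction calculation is the semiregularity argument of Kodaira--Spencer \cite{KS} and Bloch \cite{Bloch}, and the periods involved are analogous to those of anticanonical pairs \cite{GHK}. The use of discrepancies to run a minimal model program in a family goes back to \cite{KM92}; see also \cite{dFH,HMX}. The specialization argument is due to Serre \cite{Serre}, and was applied to N\'eron--Severi groups by Andr\'e \cite{Andre}; see also \cite{MP}.

The paper is organized as follows. Section \ref{sec:prelim} introduces good families and their Noether--Lefschetz loci. Section \ref{sec:curves} deforms curves on the boundary, and Section \ref{sec:divisors} deforms divisors on the threefold. Section \ref{sec:fano} contains the proofs of the two theorems and the example.

\subsection*{Notations and Conventions}
We work over $\CC$ unless another field is named, and follow \cite{KM98}. A \emph{family of threefolds} is a flat projective morphism to a geometrically irreducible variety, with geometrically integral fibres of dimension three. We write $a(G,X,\Delta)$ for the \emph{log} discrepancy of a divisor $G$ over $X$. A surface is of general type if a resolution of it is. When $(T,0)$ is a pointed curve, we freely replace $T$ by an \'etale neighbourhood of $0$.

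\section{Preliminaries}\label{sec:prelim}

\subsection{Fano type varieties and complements}

A normal projective variety $X$ is of Fano type if and only if $-K_X$ is big and there is a klt pair $(X,\Gamma)$ with $K_X+\Gamma\sim_\QQ0$. The property is unchanged by extensions of algebraically closed fields of characteristic zero. It spreads from the geometric generic fibre of a family to the fibres over a dense open set.

We use the following consequence of the boundedness of complements \cite{Birkar}.

\begin{theorem}[{\cite[Theorem 1.2]{CLZ}}]\label{thm:complement}
Let $X\to T$ be a projective family whose fibres over a Zariski dense set are of Fano type. After shrinking $T$, there is an lc pair $(X,\Delta)$ with $K_X+\Delta\sim_{\QQ,T}0$.
\end{theorem}

Log canonicity is open in a linear system. So if the family is defined over an algebraically closed subfield of $\CC$, then $\Delta$ can be chosen over that subfield.

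\subsection{Good families}

\begin{definition}\label{def:good}
Let $f\colon X\to T$ be a family of normal threefolds over a smooth base. Let $\Delta=S+B$ be an effective $\QQ$-divisor containing no fibre, where $S=\lfloor\Delta\rfloor$. We call $(X,\Delta)\to T$ a \emph{good family} if:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $N(K_{X/T}+\Delta)\sim0$ for some positive integer $N$;
\item\label{G2} $f$ is smooth along $S$, and $S$ is a relative snc divisor;
\item\label{G3} there is an open set $X^\circ\supset\operatorname{Sing}S$ on which $f$ is smooth, $\Delta$ has relative snc support and the components of $B$ are disjoint, and which meets the centre of every divisor $G$ over a fibre with $a(G,X_t,\Delta_t)\le1$;
\item\label{G4} the strata of $\Delta|_{X^\circ}$ have irreducible fibres, and on each component $S_i$ of $S$ the family of curves $S_i\cap\Supp B$ has a simultaneous embedded resolution.
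\end{enumerate}
\end{definition}

By \ref{G3} the fibres are lc, and their lc centres are the strata of $S_t$. We put $\partial_i=(S-S_i)|_{S_i}$ and $B_i=B|_{S_i}$.

\begin{definition}\label{def:model}
Let $X\to T$ be a family of normal threefolds. A \emph{good model} of it is a good family $(X',\Delta')\to T$ with a morphism $\rho\colon X'\to X$ over $T$ which is birational on every fibre, subject to the following conditions. The divisor $K_{X'}$ is $\QQ$-Cartier. The components of $\Delta'$ and the $\rho$-exceptional prime divisors are $\QQ$-Cartier and have integral fibres. Every $\rho_t$-exceptional prime divisor is a fibre of a $\rho$-exceptional one.
\end{definition}

\begin{proposition}\label{prop:model}
Let $X\to T$ be a family of threefolds over an algebraically closed field of characteristic zero. Suppose that its geometric generic fibre has an lc boundary $\Delta$ with $K+\Delta\sim_\QQ0$. Then the family has a good model after a dominant \'etale base change.
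\end{proposition}

\begin{proof}
We construct the model on the geometric generic fibre, denoted by $X$ in this proof. Take a log resolution $Y\to X$, and write the crepant pullback of $\Delta$ as $\Phi-Z$, with $\Phi$ and $Z$ effective and without common components. After further blowups, as in \cite[Proposition 2.36]{KM98}, the components with coefficient in $(0,1)$ are disjoint. Since the support is snc,
\begin{equation}\label{eq:Z}
\text{every divisor with centre in $\Supp Z$ has log discrepancy $>1$.}
\end{equation}
The same holds on each component of $\lfloor\Phi\rfloor$, for the sub-pair given by adjunction.

Run a $(K_Y+\Phi)$-MMP over $X$. As $K_Y+\Phi\sim_\QQ Z$ is exceptional, it contracts $Z$ and is an isomorphism on $X^\circ=Y\setminus\Supp Z$. It ends with a $\QQ$-factorial dlt pair $(X',S+B)$ crepant to $(X,\Delta)$.

Let $S_i$ be a component of $S$. By \eqref{eq:Z}, every divisor over $S_i$ with centre outside $X^\circ$ has log discrepancy $>1$ with respect to the different, which is effective. Hence $S_i\setminus X^\circ$ is finite. Moreover, each of its points $p$ is a smooth point of $S_i$ and lies on no other component of $S$. Take the index one cover of the $\QQ$-Cartier divisor $S_i$ at $p$. The preimage of $S_i$ is normal, because the pair is plt there. It is \'etale over $S_i\setminus\{p\}$ and has one point over $p$. By purity the cover is trivial. Thus $S_i$ is Cartier at $p$, and $X'$ is smooth at $p$.

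Now spread out $Y$ and $X'$ and shrink the base. Statement \eqref{eq:Z} holds on all fibres and gives \ref{G3}. The other conditions hold over a dense open set.
\end{proof}

\begin{lemma}\label{lem:valuations}
Let $(X_0,\Delta_0)$ be a fibre of a good family. Let $G$ be an exceptional divisor over $X_0$ with $a(G,X_0,\Delta_0)\le1$, whose centre is not a stratum of $S_0$. Then one of the following holds.
\begin{enumerate}
\item The centre is a curve $\{s=z=0\}$, where locally $S_0=\{s=0\}$, and $G$ is monomial in $(s,z)$ with weights $(k,j)$.
\item The centre is a point $\{x_1=x_2=z=0\}$, where locally $S_0=\{x_1x_2=0\}$, and $G$ is monomial in $(x_1,x_2,z)$ with weights $(k_1,k_2,j)$.
\end{enumerate}
In both cases the coordinates are taken at the generic point of the centre, $B_0=b\,\{z=0\}$ there with $0\le b<1$, and $a(G,X_0,\Delta_0)=j(1-b)$.
\end{lemma}

\begin{proof}
The generic point of the centre lies in $X^\circ$. Complete the equations of the components of $\Delta_0$ through it to a regular system of parameters $y_1,\dots,y_r$. Let $\delta_l$ be the coefficient of $\{y_l=0\}$ in $\Delta_0$. Then
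\[
a(G,X_0,\Delta_0)=a\big(G,X_0,\{y_1\cdots y_r=0\}\big)+\sum_l(1-\delta_l)\ord_G(y_l).
\]
The first term is a non-negative integer. The sum is positive, since the centre is not a stratum of $S_0$. So the first term vanishes and $G$ is monomial. If two of the $\delta_l$ were less than $1$, one of them would be $0$ by \ref{G3}, and the sum would exceed $1$.
\end{proof}

\subsection{The Noether--Lefschetz locus}

Let $(X,\Delta)\to T$ be a good family. By \ref{G1} and adjunction, $\omega_{S/T}^{\otimes N}$ is trivialized on $S\setminus\Supp B$. Let
\[
\Sigma\longrightarrow S\setminus\Supp B
\]
be the $\mu_N$-torsor of $N$-th roots of this trivialization. It carries a tautological generator $\omega$ of $\omega_{\Sigma/T}$. By \ref{G2}--\ref{G4} the family $\Sigma\to T$ is topologically locally trivial, and the groups $H^2(\Sigma_t,\QQ)$ form a variation of mixed Hodge structure. The Chern class of an algebraic line bundle on $\Sigma_t$ lies in $F^1$.

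\begin{definition}
The \emph{Noether--Lefschetz locus} $\NL\subset T(\CC)$ is the set of points $t$ for which some algebraic line bundle on $\Sigma_t$ has a Chern class whose parallel transport to nearby fibres does not stay in $F^1$.
\end{definition}

A point outside $\NL$ remains outside after any base change to a smooth variety.

\begin{lemma}\label{lem:blowup}
Let $\pi\colon X'\to X$ be the blowup of a stratum of $S$, with the crepant boundary $S'+B'$. Then $(X',S'+B')\to T$ is a good family, and its Noether--Lefschetz locus is contained in $\NL$.
\end{lemma}

\begin{proof}
The first assertion is immediate, since the singular strata of $S$ lie in $X^\circ$. We have $K_{X'}+S'=\pi^*(K_X+S)$ near $S$, and $B'=\pi^*B$ there. So $\Sigma'$ is the pullback of $\Sigma$, and $R\pi_*\OO_{X'}(-S')=\OO_X(-S)$. Hence $R\pi_*\OO_{\Sigma'_t}=\OO_{\Sigma_t}$.

The non-trivial fibres of $\Sigma'_t\to\Sigma_t$ are projective spaces. By the exponential sequence, a line bundle of degree zero on them is a pullback. Each connected component of the preimage of the centre in $\Sigma_t$ gives a line bundle on $\Sigma'_t$, defined by the exceptional divisor. It has degree $-1$ on the fibres over that component, and it extends to nearby members of the family. These bundles and the pullbacks generate $\operatorname{Pic}(\Sigma'_t)$.
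\end{proof}

Suppose now that the family and the trivialization in \ref{G1} are defined over a finitely generated field $k\subset\CC$. Let $\mathbb V$ be the $\ell$-adic local system on $T$ with stalks $H^2(\Sigma_{\bar t},\QQ_\ell(1))$. A closed point of the $k$-variety $T$ is \emph{Galois generic} if its decomposition group has open image in the monodromy group of $\mathbb V$.

\begin{lemma}\label{lem:galois}
Complex points lying over Galois generic points are not in $\NL$.
\end{lemma}

\begin{proof}
Let $t$ be such a point. By spreading out and specializing, the Chern class of a line bundle on $\Sigma_t$ is also the class of a bundle defined over a finite extension of $k$. It is therefore fixed by an open subgroup of the decomposition group, and so has finite monodromy orbit. On a finite \'etale cover of $T$ it becomes a global flat section.

By the theorem of the fixed part \cite{SZ}, the global flat sections of a geometric variation of mixed Hodge structure form a constant sub-variation. Hence a section which lies in $F^1$ at one point lies in $F^1$ everywhere.
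\end{proof}

\section{Deforming curves on the boundary}\label{sec:curves}

\begin{setup}\label{setup}
Let $(X,\Delta)\to T$ be a good family over a curve, and let $0\notin\NL$. Let $D\subset X_0$ be a prime divisor which contains no stratum of $S_0$. Let $\Xi$ be the finite set of points where $D$ meets the double curves of $S_0$. Fix an integer $n$ which bounds the intersection multiplicities at these points.

A \emph{marking} assigns to each $x\in\Xi$ a section $x(t)$ of the family of double curves through $x$. If $x\in\Supp B$, we require the section to lie in $\Supp B$.

Let $S_i$ be one of the two components through $x$. Choose relative coordinates $(y,z)$ on $S_i$ such that
\[
\partial_i=\{y=0\},\qquad B_i=b\,\{z=0\},\qquad x(t)=\{y=z=0\},
\]
where $0\le b<1$. Perform the toric modification whose new rays are the primitive vectors $(\ord y,\ord z)=(k,j)$ with
\begin{equation}\label{eq:rays}
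1\le j\le\frac1{1-b},\qquad 1\le k\le nj .
\end{equation}
Doing this at all points of $\Xi$ gives $\hat S_i\to S_i$.
\end{setup}

The slopes $k/j$ form a Farey sequence, so $\hat S_i$ is smooth over $T$. For $b=0$ the modification consists of $n$ successive blowups along the strict transform of $\partial_i$, and does not depend on $z$. The crepant boundary on $\hat S_i$ is $\hat\partial_i+\hat B_i$, where $\hat\partial_i\cong\partial_i$ and $\hat B_i$ is effective. Indeed, the divisor $(k,j)$ has coefficient $1-j(1-b)$.

Let $P\subset S_{i,0}$ be an irreducible component of $D\cap S_0$. By the choice of $n$, its strict transform $\hat P$ is disjoint from $\hat\partial_i$. This section proves the following.

\begin{proposition}\label{prop:curves}
In Setup \ref{setup} there is a marking for which every curve $\hat P$ is the special fibre of a relative effective Cartier divisor $\hat\cP$ on the corresponding $\hat S_i$. If $P\subset\Supp B$, we can take $\hat\cP$ to be the strict transform of a component of $B_i$.
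\end{proposition}

\subsection{Semiregularity}

Let $g\colon W\to U$ be a proper flat family of normal crossing surfaces over a germ of a complex manifold $(U,0)$, and let $\omega$ be a section of $\omega_{W/U}$. For $\alpha\in H^2(W_0,\ZZ)=(R^2g_*\ZZ)_0$, we define the \emph{period} $p_\alpha\in\OO_{U,0}$ as its image under
\[
R^2g_*\ZZ\longrightarrow R^2g_*\OO_W\xrightarrow{\ \omega\ }R^2g_*\omega_{W/U}\xrightarrow{\ \tr\ }\OO_U .
\]
For a Cartier divisor $Q$ on $W_0$ we write $p_Q$ for the period of its class. Note that $p_Q(0)=0$.

\begin{lemma}\label{lem:semireg}
Suppose that $U$ is a disc. Let $Q$ be an integral curve in the smooth locus of $W_0$, along which $\omega$ has no zero. If $p_Q=0$, then $Q$ extends to a formal family of curves in $W$.
\end{lemma}

\begin{proof}
Let $W_r$ be defined by $t^{r+1}=0$, and suppose that $Q$ extends to $Q_{r-1}\subset W_{r-1}$. The obstruction to extending it further is a class $o\in H^1(\OO_Q(Q))$. Its coboundary $\delta o\in H^2(\OO_{W_0})$ is the obstruction to extending the line bundle $\OO(Q_{r-1})$.

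The exponential identifies $\OO^*_{W_{r-1}}$ with $\OO_{W_r}/(\ZZ\oplus t^r\OO_{W_0})$. So the image of $c_1(Q)$ in $H^2(\OO_{W_r})$ is a non-zero constant times $t^r\delta o$. Since $p_Q=0$, we get $\tr(\omega\cdot\delta o)=0$. By adjunction, the functional $o\mapsto\tr(\omega\cdot\delta o)$ is the isomorphism
\[
H^1(\OO_Q(Q))\cong H^1(\omega_Q)\cong\CC .
\]
Hence $o=0$.
\end{proof}

\subsection{Choosing the marking}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
\emph{Step 1: the obstructed curves.}
The curves contained in $\Supp B$ deform inside $B$, by \ref{G4}. For any other curve, the obstruction space $H^1(\OO_{\hat P}(\hat P))$ is dual to $H^0(K_{\hat S_{i,0}}|_{\hat P})$, and
\[
K_{\hat S_{i,0}}\cdot\hat P=-\hat B_i\cdot\hat P\le0 .
\]
So $\hat P$ deforms for every marking unless $K_{\hat S_{i,0}}|_{\hat P}$ is trivial. In that case we call $\hat P$ \emph{obstructed}. An obstructed curve is disjoint from $\hat B_i$. The torsor of $N$-th roots of the trivialization of $N(K_{\hat S_i/T}+\hat\partial_i)$, defined away from $\hat B_i$, splits over it.

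\emph{Step 2: the cover.}
Let $S_i'\to S_i$ consist only of the modifications at the points of $\Xi\cap\Supp B$, with crepant boundary $\partial'_i+B_i'$. It does not depend on the marking. Normalize $S'_i$ in the torsor of $N$-th roots over $S_i'\setminus\Supp B'_i$. The result is smooth over $T$ near the preimage of $\partial'_i$, because $\Supp B'_i$ is smooth and transverse to $\partial_i'$ there. By \ref{G4} it has a $\mu_N$-equivariant simultaneous resolution $\bar\Sigma_i$, which changes nothing near $\partial'_i$ or away from $B'_i$.

The preimage of a double curve is the smooth compactification of its cover in $\Sigma$. So the $\bar\Sigma_i$ glue to a proper family of snc surfaces $\bar\Sigma\supset\Sigma$ over $T$. The pairs $(S'_i,\partial'_i+B'_i)$ are klt away from $\partial_i'$. Hence $\omega$ has poles only along the double curves, and extends to a section of $\omega_{\bar\Sigma/T}$.

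Let $\Upsilon\subset\bar\Sigma_0$ be the preimage of $\Xi\setminus\Supp B$. Let $U\to T$ be the smooth germ which parametrizes a point $t\in T$ together with, for each $y\in\Upsilon$, a nearby point $y'$ of the double curve of $\bar\Sigma_t$. Over $U$, blow up both branches $n$ times along the double curve at each $y'$, and glue again. We obtain a family of snc surfaces
\[
\sigma\colon W\longrightarrow\bar\Sigma\times_TU .
\]
These blowups are crepant, so $\omega$ gives a section of $\omega_{W/U}$. The group $\mu_N$ acts on $W\to U$, and multiplies $\omega$ by a character. Markings correspond to sections of the fixed locus $U^{\mu_N}\to T$.

Let $\mathcal Q$ be the set of all lifts to $W_0$ of the obstructed curves. Each $Q\in\mathcal Q$ lies in the smooth locus, and $\omega$ has no zero along it. Put $\bar Q=\sigma(Q)$. Order the two branches at each $y\in\Upsilon$. Let $m(Q,y)$ be the intersection multiplicity at $y$ of $\bar Q$ with the double curve, counted positively on the first branch and negatively on the second. Let $\eta_y$ be the residue of $\omega$ along the double curve, taken from the first branch. It does not vanish at $y$.

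\emph{Step 3: the periods for $t=0$.}
We claim that on the fibre $U_0$ we have
\begin{equation}\label{eq:abel}
p_Q=c\sum_{y\in\Upsilon}m(Q,y)\int_y^{y'}\eta_y
\end{equation}
for a universal constant $c\ne0$.

Let $V$ be the component of a fibre of $W$ over $U_0$ which corresponds to the one containing $Q$, and let $\partial$ be its double locus. The line bundle $\OO(Q)$ deforms to $V$: pull back $\OO(\bar Q)$ and subtract the same combination of exceptional curves as on $W_0$. The restriction of this bundle to $\partial$ is
\[
\OO_\partial\Big(\sum_y|m(Q,y)|\,(y-y')\Big).
\]
The parallel transport of $c_1(Q)$ comes from $H^2(V,\partial;\ZZ)$. By the exponential sequence, its image in $H^2(\OO_V(-\partial))$ is, up to a constant, the coboundary of the logarithm in $H^1(\OO_\partial)$ of the displayed bundle. Pairing this with $\omega$ amounts to pairing the logarithm with the residue of $\omega|_V$, which gives the abelian integral. The residues from the two branches are opposite, and \eqref{eq:abel} follows.

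\emph{Step 4: relations persist.}
Let $n_Q$ be integers with $\sum_Qn_Q\,m(Q,y)=0$ for every $y$. We claim that $\sum n_Qp_Q$ vanishes on all of $U$.

The divisor $A=\sum n_Q\bar Q$ cuts the same divisor on each double curve from both sides, and it avoids the triple points. So it is Cartier on $\bar\Sigma_0$. Let $\alpha_t\in H^2(\bar\Sigma_t,\ZZ)$ be the parallel transport of its class. Since $0\notin\NL$, the restriction of $\alpha_t$ to $\Sigma_t$ lies in $F^1$.

Put $Z=\bar\Sigma_t\setminus\Sigma_t$. It meets the double curves in finitely many points and contains no triple point. By the Mayer--Vietoris spectral sequence, $H^2_Z(\bar\Sigma_t,\QQ)$ injects into $\bigoplus_iH^2_Z(\bar\Sigma_{i,t},\QQ)$, which is pure of type $(1,1)$. So the kernel of restriction to $\Sigma_t$ is contained in $F^1$. By strictness, $\alpha_t\in F^1H^2(\bar\Sigma_t)$. Thus $\alpha_t$ maps to zero in $H^2(\OO_{\bar\Sigma_t})$.

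On $W_0$ we have $\sigma^*A=\sum n_QQ+E$, where $E$ is a Cartier combination of exceptional curves. The same combination is Cartier on all fibres of $W$, so $p_E=0$. We have just seen that $p_{\sigma^*A}=0$. This proves the claim.

\emph{Step 5: conclusion.}
By \eqref{eq:abel}, the linear relations among the differentials at the origin of the functions $p_Q|_{U_0}$ are the solutions of the system $\sum_Qn_Q\,m(Q,y)=0$. They are spanned by integral solutions. By Step 4 they are relations among the $p_Q$ themselves. So the common zero locus of the $p_Q$ is defined by functions with independent relative differentials, and is smooth over $T$.

This locus is $\mu_N$-invariant, so its fixed locus is also smooth over $T$. A section of the fixed locus is an analytic marking along which all $p_Q$ vanish. By Lemma \ref{lem:semireg} every $Q$ deforms formally along it. The cover is \'etale near $Q$ and maps $Q$ isomorphically to the corresponding $\hat P$. Hence all the curves $\hat P$ deform formally.

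Markings together with curves are parametrized by a relative Hilbert scheme of finite type over $T$. By Artin approximation, our formal section of it can be replaced by a section over an \'etale neighbourhood of $0$.
\end{proof}

\section{Deforming divisors}\label{sec:divisors}

\subsection{Separating a divisor from the boundary}

\begin{definition}\label{def:separated}
Let $V\to T$ be a family of normal threefolds over a pointed smooth curve. Let $S$ be an effective Cartier divisor and $B$ an effective $\QQ$-divisor, neither containing $V_0$. Suppose that $K_V+S+B\sim_{\QQ,T}0$, that $(V_0,S_0+B_0)$ is lc and that $(V_0,B_0)$ is klt. A prime divisor $D\subset V_0$ is \emph{separated} if:
\begin{enumerate}
\item $D\cap S_0=\emptyset$;
\item $D\sim_\QQ M|_{V_0}$ for a $\QQ$-Cartier $\QQ$-divisor $M$ on $V$;
\item\label{it:terminal} no exceptional divisor $G$ over $V_0$ with $a(G,V_0,S_0+B_0)\le1$ has centre contained in $D$.
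\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:separate}
In Setup \ref{setup}, suppose that $D\sim_\QQ L|_{X_0}$ for a $\QQ$-Cartier $\QQ$-divisor $L$ on $X$. Then there is a projective crepant birational morphism $\mu\colon V\to X$, birational on special fibres, such that the strict transform of $D$ is separated. Moreover, we can choose $M$ with $\mu_*M=L$.
\end{proposition}

\begin{proof}
\emph{Step 1: blowing up the deformed curve.}
Choose the marking and the curves $\hat\cP$ of Proposition \ref{prop:curves}, and let $\cP\subset S_i$ be their images. Restricting the total transform of $\cP$ to the special fibre shows that
\begin{equation}\label{eq:orders}
\ord_e(\cP)=\ord_{e_0}(P)\quad\text{for every exceptional divisor $e$ of }\hat S_i\to S_i .
\end{equation}
Let $\cC$ be the sum of the $\cP$, each taken with the multiplicity of $P$ in $D|_{S_0}$. Each $\cP$ meets the double curves only along the marking. So $\cC$ cuts the same divisor on each family of double curves from both sides. It is therefore a relative Cartier divisor on $S$ extending $D|_{S_0}$. Locally its ideal in $X$ is $(s,d)$, where $s$ defines $S$ and $s,d,t$ is a regular sequence.

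Let $\tilde X\to X$ be the blowup of $\cC$. Locally it is the hypersurface $us=vd$ in $X\times\PP^1$. Its special fibre is the blowup of $X_0$ along $D\cap S_0$. This fibre is a hypersurface which is smooth at the generic points of the exceptional divisor, so it is normal. The crepant boundary is $\tilde S+\tilde B$, where $\tilde S=\{v=0\}$ is Cartier and $\tilde B$ is the total transform of $B$. The strict transform of $D$ is disjoint from $\tilde S_0$.

Since $D$ contains no stratum of $S_0$, every lc place $G$ of $(X_0,\Delta_0)$ satisfies
\begin{equation}\label{eq:lcplace}
\ord_G(\tilde S_0)=\ord_G(S_0)>0 .
\end{equation}
Thus $(\tilde X_0,\tilde B_0)$ is klt. By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(\tilde X,\tilde B+\tilde X_0)$ is plt.

\emph{Step 2: deforming valuations.}
Let $\cV$ be the set of exceptional divisors $G$ over $X_0$ with
\[
a(G,X_0,\Delta_0)\le1\qquad\text{and}\qquad\ord_G(\tilde S_0)=0 .
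\]
The second condition says that $\ord_G(d|_{X_0})\ge\ord_G(s|_{X_0})$. In particular the centre of $G$ is not a stratum of $S_0$. So $G$ is described by Lemma \ref{lem:valuations}, and its centre is one of the curves $P$ or a point $x\in\Xi$.

Let $\cG$ be the monomial divisor over $X$ with the same weights, centred on $\cP$ or on $x(t)$ respectively. Distinct $G$ give distinct $\cG$, and $a(\cG,X,\Delta)=j(1-b)\le1$. We claim that $\ord_\cG(d)\ge\ord_\cG(s)$, that is, $\ord_\cG(\tilde S)=0$.

Suppose that the centre is $P$, of multiplicity $r$ in $D|_{S_0}$. At the generic point of $P$ we have $d=z^rh+sg$ with $h$ a unit. The condition on $G$ gives $jr\ge k$. This implies $\ord_\cG(d)\ge k$.

Suppose that the centre is $x$. The function $d|_{X_0}$ contains a monomial $z^r$ with $r\le n$, so $k_1+k_2\le nj$. Hence $(k_1,j)$ and $(k_2,j)$ are multiples of rays in \eqref{eq:rays}. On the special fibre, the restriction of $d$ to either branch of $S$ has weighted order at least $k_1+k_2$. By \eqref{eq:orders} the same holds in the family. Every monomial of $d$ either occurs in one of these two restrictions or is divisible by $x_1x_2$. So $\ord_\cG(d)\ge k_1+k_2$, as claimed.

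The inequalities on the weights also show that $\cV$ is finite.

\emph{Step 3: counting.}
By Step 2 we have $a(\cG,\tilde X,\tilde B)\le1$. By \cite[Corollary 1.4.3]{BCHM}, there is a projective birational morphism $V\to\tilde X$, with $V$ $\QQ$-factorial, which extracts exactly those $\cG$ that are not already divisors on $\tilde X$. Equip $V$ with the pullback $S_V$ of $\tilde S$ and the crepant transform $B_V\ge0$ of $\tilde B$. Let $\mu\colon V\to X$ be the composite. The pair $(V,B_V+V_0)$ is plt. So $V_0$ is normal and irreducible, and $(V_0,B_{V,0})$ is klt.

Let $G$ be a $\mu_0$-exceptional prime divisor on $V_0$. Since $B_{V,0}$ is effective,
\[
a(G,X_0,\Delta_0)+\ord_G(\tilde S_0)=a(G,\tilde X_0,\tilde B_0)\le1 .
\]
If $\ord_G(\tilde S_0)>0$, then $G$ is an lc place, and $\ord_G(S_0)=1$ by \eqref{eq:lcplace}. Such a place is a component of $S_0$, which is not exceptional. Therefore $G\in\cV$.

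The $|\cV|$ divisors $\cG|_{V_0}$ are $\mu_0$-exceptional, because the centres of the $\cG$ on $X$ dominate $T$. They are linearly independent. Indeed, a combination of the $\cG$ which restricts to zero on $V_0$ is numerically trivial on the generic fibre, and so vanishes by the negativity lemma. It follows that every $G\in\cV$ is a divisor on $V_0$, and is a $\QQ$-linear combination of the $\cG|_{V_0}$.

Let $D_V$ be the strict transform of $D$. It is disjoint from $S_{V,0}$. It differs from $\mu_0^*D$ by elements of $\cV$, so we can take for $M$ the sum of $\mu^*L$ and a combination of the $\cG$. Finally, a divisor violating Definition \ref{def:separated}\eqref{it:terminal} would belong to $\cV$, and hence would not be exceptional over $V_0$.
\end{proof}

\subsection{Flops in the family}

\begin{proposition}\label{prop:flops}
Let $D\subset V_0$ be a separated divisor of general type. There is a crepant birational map $V\dashrightarrow V'$ over $T$, an isomorphism in codimension one both on total spaces and on special fibres, such that the strict transform of $D$ is separated, nef and big.
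\end{proposition}

\begin{proof}
Fix a small rational $\epsilon>0$ such that $(V_0,B_0+\epsilon D)$ is klt. Then $\Theta=S_0+B_0+\epsilon D$ is an lc boundary, and $K_{V_0}+\Theta\sim_\QQ\epsilon D$.

Suppose that $D$ is not nef. Let $H$ be ample on $V$, and let $\lambda>0$ be the least number for which $A=M+\lambda H$ is nef on $V_0$. We apply the rationality, base point free and vanishing theorems for lc pairs \cite{Fujino} to $(V_0,\Theta)$. They show that $\lambda$ is rational, that $A|_{V_0}$ is semiample, and that $H^1(V_0,rA|_{V_0})=0$ for all sufficiently divisible $r>0$. So the sections of these multiples extend. They define a contraction $\pi\colon V\to Z$ over $T$, whose special fibre $\pi_0$ is the contraction given by $A|_{V_0}$.

The curves contracted by $\pi_0$ are $D$-negative, so they lie in $D$. The exceptional locus is covered by rational curves \cite{Kaw91}, and $D$ is not uniruled. Hence $\pi_0$ is small. After shrinking $T$, the morphism $\pi$ is small and $\Exc(\pi)\cap S=\emptyset$.

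Near $\pi(\Exc(\pi))$ the pair $(Z,\pi_*B)$ is klt. By \cite{BCHM} the small modification
\[
V^+=\Proj_Z\bigoplus_r\pi_*\OO_V(\lfloor rM\rfloor)\longrightarrow Z
\]
exists. It is crepant, so $(V^+,B^++V_0^+)$ is plt. Thus $V_0^+$ is normal, and it is crepant to $(V_0,S_0+B_0)$ with effective boundary. A divisor on $V_0^+$ which is exceptional over $Z_0$ would have log discrepancy at most $1$. Its centre on $V_0$ would lie in $\Exc(\pi_0)\subset D$, contrary to Definition \ref{def:separated}\eqref{it:terminal}. So $V_0^+\to Z_0$ is small.

It follows that the strict transform $D^+$ satisfies $D^+\sim_\QQ M^+|_{V_0^+}$, and is ample over $Z_0$. It is again separated. Indeed, the generic points of the centres in Definition \ref{def:separated}\eqref{it:terminal} lie in $V_0\setminus D$, which has not been modified.

On small $\QQ$-factorializations, the map $V_0\dashrightarrow V_0^+$ is a non-empty sequence of flips of the klt threefold pair with boundary $B_0+\epsilon D$. Such flips terminate \cite{Kaw92}. So after finitely many steps $D$ is nef.

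Let $\nu\colon D^\nu\to D$ be the minimal resolution of the normalization. By adjunction,
\[
\nu^*D\sim_\QQ\nu^*(K_{V_0}+S_0+B_0+D)\sim_\QQ K_{D^\nu}+(\text{effective}).
\]
This divisor is nef and big. Hence $D^3>0$.
\end{proof}

\begin{theorem}\label{thm:deform}
Let $(X,\Delta)\to T$ be a good family over a curve, and let $0\notin\NL$. Let $L$ be a $\QQ$-Cartier $\QQ$-divisor on $X$, and let $D\sim_\QQ L|_{X_0}$ be a prime divisor of general type which is not a component of $\Delta_0$.

Then $L$ is big on the generic fibre. Moreover, there is an effective $\QQ$-divisor $R\sim_\QQ D$ with the following property. For every rational $0<\epsilon<1$, the divisor $(1-\epsilon)D+\epsilon R$ is the restriction of an effective $\QQ$-divisor $\QQ$-linearly equivalent to $L$, over an \'etale neighbourhood of $0$.
\end{theorem}

\begin{proof}
On the cone complex of monomial valuations of $S_0$, the function $v\mapsto v(D)$ is rational piecewise linear. Any rational subdivision is refined by a sequence of blowups of strata \cite{DP}. After such a sequence the function is linear on each cone, and the strict transform of $D$ contains no stratum. Perform these blowups in the family, and subtract the corresponding exceptional divisors from the pullback of $L$. By Lemma \ref{lem:blowup} we are then in Setup \ref{setup}.

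Apply Propositions \ref{prop:separate} and \ref{prop:flops}. We reach a model $V'$ on which $M|_{V'_0}\sim_\QQ D$ is nef and big. For sufficiently divisible $r$, the divisor $rM-S$ is Cartier, and
\[
(rM-S)|_{V'_0}\sim_\QQ K_{V'_0}+B_0+rD .
\]
By Kawamata--Viehweg vanishing its higher cohomology on $V'_0$ is zero. So all its sections extend to a neighbourhood of $V'_0$. In particular $M$ is big on the generic fibre.

Choose a sufficiently divisible $r_0$ and a member $R'$ of $|(r_0M-S)|_{V'_0}|$. Put $R=(R'+S_0)/r_0$. A sufficiently divisible multiple of $(1-\epsilon)D+\epsilon R$ is a member of some $|rM|_{V'_0}|$ which contains $S_0$. It therefore extends. Pushing forward to $X$ gives both assertions.
\end{proof}

\section{Fano type in families}\label{sec:fano}

\subsection{From special fibres to the generic fibre}

\begin{theorem}\label{thm:NL}
Let $X\to T$ be a family of threefolds with a good model $\rho\colon(X',\Delta')\to X$. If $X_0$ is of Fano type for some $0\notin\NL$, then the geometric generic fibre is of Fano type.
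\end{theorem}

\begin{proof}
Choose a smooth irreducible curve mapping to $T$ and passing through $0$ and through a very general point. A very general fibre over this curve is isomorphic, as a scheme, to the geometric generic fibre of $X\to T$. So we may assume that $T$ is a curve.

Put $\Delta=\rho_*\Delta'$. Take $m$ large and divisible, and write a general member of $|-mK_{X_0}|$ as $D+F$, where $F$ is the fixed part. Since $X_0$ is of Fano type, the pair $(X_0,\frac1m(D+F))$ is klt. The anticanonical ring of $X_0$ is finitely generated, and $D$ is the strict transform of a general hypersurface section of large degree of the anticanonical model. So $D$ is prime, of general type, and not a component of $\Delta_0$. As $m\Delta_0\in|-mK_{X_0}|$, the divisor $F$ is supported on $\Delta_0$. It is therefore the restriction of an effective combination $\mathcal F$ of components of $\Delta$.

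By Definition \ref{def:model}, the strict transform of $D$ on $X'_0$ is linearly equivalent to the restriction of a $\QQ$-Cartier divisor
\[
L=-mK_{X'/T}-\rho_*^{-1}\mathcal F+(\text{a $\rho$-exceptional divisor}).
\]
Apply Theorem \ref{thm:deform} and push forward to $X$. We find that $-K_X$ is big on the generic fibre. We also obtain effective $\QQ$-divisors $\Gamma_\epsilon\sim_\QQ-K_{X/T}$ with
\[
\Gamma_\epsilon|_{X_0}=\frac{1-\epsilon}m(D+F)+\frac\epsilon m\big((\rho_0)_*R+F\big).
\]
For small $\epsilon$ this boundary is klt. By inversion of adjunction, $(X,\Gamma_\epsilon)$ is klt near $X_0$, and hence on the generic fibre. So the geometric generic fibre is of Fano type.
\end{proof}

For the arithmetic statement we use thin sets in the sense of \cite[\S9]{Serre}, and three facts about them. The first is Serre's specialization theorem \cite[\S10.6]{Serre}: for an $\ell$-adic local system on a smooth geometrically irreducible $k$-variety $T$, the points of $T(k)$ whose decomposition group does not surject onto the monodromy group form a thin set. The second is that, for a finite extension $k'/k$, a thin subset of $T(k')$ meets $T(k)$ in a thin set. The third is Hilbert's irreducibility theorem: $\mathbb A^r(k)$ is not thin if $k$ is finitely generated over $\QQ$.

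\begin{theorem}\label{thm:arith}
Let $X\to T$ be a family of threefolds over a field $k$ of characteristic zero, whose geometric generic fibre is not of Fano type.
\begin{enumerate}
\item If $k$ is algebraically closed, then the closed points whose fibre is not of Fano type are Zariski dense.
\item If $k$ is finitely generated, then the points of $T(k)$ whose geometric fibre is of Fano type form a thin set.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), after replacing $T$ by an arbitrary dense open set, it suffices to find one such point. The family descends to a finitely generated subfield. So in both parts we may assume that $k\subset\CC$ is finitely generated, and look at points over $\bar k$. We may also assume that the Fano type fibres are Zariski dense, since otherwise there is nothing to prove.

By Theorem \ref{thm:complement} and Proposition \ref{prop:model}, after shrinking $T$ there are a finite extension $k'/k$ and a finite \'etale cover $T'\to T_{k'}$ over which the family has a good model defined over $k'$. By Lemma \ref{lem:galois} and Theorem \ref{thm:NL}, the fibre over a Galois generic point of $T'$ is not of Fano type.

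Apply Serre's theorem to the direct image of $\mathbb V$ on $T_{k'}$. Outside a thin subset of $T(k')$, all points of $T'$ above a given point are Galois generic. This proves (2).

For (1), shrink $T$ so that it is finite \'etale over an open subset of an affine space, and apply Serre's theorem to the direct image of $\mathbb V$ there. By Hilbert's irreducibility theorem, $T'$ has a Galois generic closed point.
\end{proof}

\subsection{A jump on the Noether--Lefschetz locus}

In the following example, a cubic surface through a space curve makes its blowup of Fano type, while restriction to a quartic of Picard rank two obstructs this for the general curve. Both mechanisms appear in \cite[Sections 3.2 and 4.2]{DZ}.

\begin{example}\label{ex:quartic}
Let $S_0\subset\PP^3$ be a smooth quartic containing two skew lines $\ell,\ell'$, and let $H$ be the hyperplane class. The system $|2(H-\ell)+(H-\ell')|$ is base point free. A general member $C_0$ is a smooth irreducible curve with $H\cdot C_0=9$ and $C_0^2=8$. The lattice $\langle H,C_0\rangle$ has discriminant $-49$. It is primitive, as one sees from $C_0\cdot\ell=7$ and $C_0\cdot\ell'=5$. So $(S_0,C_0)$ deforms in a family $(S_t,C_t)$ whose very general member has $\operatorname{Pic}(S_t)=\langle H,C_t\rangle$.

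Let $X_t$ be the blowup of $\PP^3$ along $C_t$. With the strict transforms of the $S_t$ as boundary, we get a good family with $B=0$ and $\Sigma=S$.

The class $3H-C_0\sim2\ell+\ell'$ is effective on $S_0$, so $C_0$ lies on a cubic surface. This cubic together with a general plane gives a big divisor $R\in|-K_{X_0}|$ which does not contain $S_0$. The pair $(X_0,(1-\epsilon)S_0+\epsilon R)$ is klt for small $\epsilon>0$. Hence $X_0$ is of Fano type.

On a very general $S_t$ we have
\[
(aH+bC_t)^2=2(2a+b)(a+4b),
\]
and this is never $-2$. The class $4H-C_t$ has square zero and positive degree, so it is nef. It is the restriction of $-K_{X_t}\sim S_t$ to $S_t$. Thus $-K_{X_t}$ is nef with $(-K_{X_t})^3=0$, and $X_t$ is not of Fano type. Here $0\in\NL$, because the class of $\ell$ does not deform.
\end{example}

\begin{thebibliography}{BCHM10}

\bibitem[And96]{Andre} Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

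\bibitem[Bir19]{Birkar} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Blo72]{Bloch} S.~Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. \textbf{17} (1972), 51--66.

\bibitem[CLZ25]{CLZ} S.~R.~Choi, Z.~Li and C.~Zhou, \emph{Variation of cones of divisors in a family of varieties -- Fano type case}, arXiv:2504.04109.

\bibitem[DP85]{DP} C.~De~Concini and C.~Procesi, \emph{Complete symmetric varieties II}, Adv. Stud. Pure Math. \textbf{6} (1985), 481--513.

\bibitem[dFH11]{dFH} T.~de~Fernex and C.~D.~Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. \textbf{651} (2011), 97--126.

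\bibitem[DZ25]{DZ} T.~Duarte Guerreiro and S.~Zikas, \emph{On Mori dreamness of blowups along space curves}, arXiv:2509.10148.

\bibitem[Fuj11]{Fujino} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[GHK15]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. \textbf{151} (2015), 265--291.

\bibitem[HMX13]{HMX} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. \textbf{177} (2013), 1077--1111.

\bibitem[Kaw91]{Kaw91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[Kaw92]{Kaw92} Y.~Kawamata, \emph{Termination of log flips for algebraic $3$-folds}, Internat. J. Math. \textbf{3} (1992), 653--659.

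\bibitem[Kim25]{Kim} D.~Kim, \emph{On volumes and the generic invariance of Fano type varieties}, arXiv:2506.13603.

\bibitem[KS59]{KS} K.~Kodaira and D.~C.~Spencer, \emph{A theorem of completeness of characteristic systems of complete continuous systems}, Amer. J. Math. \textbf{81} (1959), 477--500.

\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LN26]{LN} D.-W.~Lee and M.~Nagaoka, \emph{Mori dream fibers and the geometric generic fiber}, arXiv:2609.17103.

\bibitem[MP12]{MP} D.~Maulik and B.~Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem[Ser89]{Serre} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

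\bibitem[SZ85]{SZ} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. \textbf{80} (1985), 489--542.

\end{thebibliography}

\end{document}
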